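\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsthm,amsmath,amssymb,tikz}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newcommand{\mc}{\operatorname{mc}}

\title{A Short Proof of the Sharp Bound for\\ Weighted Max Cut in Triangle-Free Subcubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hausmann showed that a triangle-free subcubic graph with nonnegative edge
weights has a cut carrying at least $\frac{15}{19}$ of the total weight. By
further arguments he reached $\frac{47}{59}$ for odd girth at least seven and
$\frac45$ for odd girth at least nine. We give one short, self-contained proof
of all three bounds. It yields the best possible constant $\frac45$ for every
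triangle-free subcubic graph, as conjectured by Gutin and Yeo. The proof adds
up the inequalities which say that moving a small set of vertices cannot
improve a maximum cut.
\end{abstract}

\section{Introduction}

Throughout, $G=(V,E,w)$ is a finite simple graph whose edges have nonnegative
weights, and $w(G)$ is the sum of these weights. A \emph{cut} divides $V$ into
two \emph{sides}. An edge is \emph{crossing} if its ends lie on different
sides and \emph{internal} otherwise. A cut is \emph{maximum} if its crossing
edges have the greatest possible total weight, denoted $\mc(G,w)$. We call $G$
\emph{subcubic} if no degree exceeds three, and \emph{cubic} if all degrees
equal three. Its \emph{odd girth} is the least length of an odd cycle.

With unit weights, a triangle-free subcubic graph has a cut containing four
fifths of its edges. This is due to Hopkins and Staton~\cite{HS} for cubic
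graphs and to Bondy and Locke~\cite{BL} in general. For arbitrary weights,
Gutin and Yeo~\cite{GY} obtained the constant $\frac8{11}$ and predicted that
weights in fact cost nothing.

\begin{conjecture}[Gutin and Yeo~\cite{GY}]\label{conj}
If $G$ is triangle-free and subcubic, then $\mc(G,w)\ge\frac45w(G)$.
\end{conjecture}

For girth at least $17$, this follows from a computer-assisted theorem of
DeVos and \v S\'amal~\cite{DS}. For very large girth, Kardo\v s, Kr\'al' and
Volec~\cite{KKV} obtain a larger constant. The closest earlier result is the
following.

\begin{theorem}[Hausmann~\cite{H}]\label{thm:H}
If $G$ is triangle-free and subcubic, then $\mc(G,w)\ge\frac{15}{19}w(G)$.
The constant may be raised to $\frac{47}{59}$ if the odd girth is at least
$7$, and to $\frac45$ if it is at least $9$.
\end{theorem}

We prove all of Theorem~\ref{thm:H} at once, by proving
Conjecture~\ref{conj}.

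\begin{restatable}{theorem}{MainBound}\label{thm:main}
Every triangle-free subcubic graph $G$ with nonnegative edge weights $w$ has
\[
\mc(G,w)\ge\frac45\,w(G).
\]
\end{restatable}

A $5$-cycle with unit weights shows that the constant is best possible.

Hausmann starts from an unweighted maximum cut, whose internal edges form a
matching. He builds random cuts, analyzes them case by case, and takes a
convex combination of the resulting bounds. His higher odd-girth results also
use Brooks' theorem and a partition theorem of Berke and Szab\'o~\cite{BS}.
We keep his starting point, an internal matching, but arrange for the cut to
be maximum for the \emph{weights}. It then suffices to show that this one cut
is large, which takes no probability and no outside theorem.

Two of our tools are classical. Testing a maximum cut by moving a few vertices
is the standard method in the unweighted case~\cite{HS,BL}, and
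Lemma~\ref{lem:labels} uses the familiar decomposition of an
$\ell_1$-distance into cuts~\cite{DL}. The new ingredients are
Lemma~\ref{lem:matching} and the choice of the sets to be moved.

Section~\ref{sec:setup} reduces the theorem to a labeling problem, and
Section~\ref{sec:main} constructs the labeling.

\section{Setup and General Lower Bound}\label{sec:setup}

As in~\cite{GY,H}, edges of weight zero let us assume that $G$ is cubic. Take
two copies of $G$ and join each vertex of degree less than three to its twin
by such an edge. This creates no triangle and doubles both $w(G)$ and
$\mc(G,w)$. After at most three rounds the graph is cubic.

Let $\mu(w)=w(G)-\mc(G,w)$ be the internal weight of a maximum cut. Our goal
is $\mu(w)\le\frac15w(G)$, so we are free to lower weights as long as $\mu$
does not change.

\begin{lemma}\label{lem:matching}
The weights of a cubic graph can be lowered, keeping them nonnegative and
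keeping $\mu$ unchanged, so that the internal edges of some maximum cut form a
matching.
\end{lemma}

\begin{proof}
Among all such lowered weightings $w$ and all their maximum cuts, choose a cut
with the fewest internal edges. Suppose that a vertex $v$ meets two internal
edges $e_1,e_2$, and let $e_3$ be its third edge.

If $w(e_3)>w(e_1)+w(e_2)$, lower $w(e_3)$ to this sum. For the new weights,
$e_3$ crosses some maximum cut, since moving $v$ loses nothing when $e_3$ is
internal. The internal weight of that cut was not affected by the change.
Hence $\mu$ has not dropped, and our chosen cut is still maximum. We may
therefore assume $w(e_3)\le w(e_1)+w(e_2)$. Now moving $v$ gives a maximum cut
with fewer internal edges, a contradiction.
\end{proof}

Suppose that each vertex $v$ holds a finite multiset $f(v)$ of \emph{labels}.
Write $f_\lambda(v)$ for the multiplicity of the label $\lambda$ in $f(v)$,
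and put
\[
d(u,v)=\sum_\lambda|f_\lambda(u)-f_\lambda(v)|.
\]

\begin{lemma}\label{lem:labels}
Fix a maximum cut. If $d(u,v)\le2$ for every crossing edge $uv$ and
$d(u,v)\ge8$ for every internal edge $uv$, then $\mu(w)\le\frac15w(G)$.
\end{lemma}

\begin{proof}
Moving every vertex of a set $S$ to the opposite side cannot improve the cut.
So, among the edges leaving $S$, the internal ones weigh no more than the
crossing ones. Add these inequalities for the sets
$S=\{v:f_\lambda(v)\ge k\}$, over all labels $\lambda$ and integers $k\ge1$.
An edge $uv$ leaves exactly $d(u,v)$ of these sets, so
$8\mu(w)\le2\bigl(w(G)-\mu(w)\bigr)$.
\end{proof}

\section{Triangle-Free Max Cut}\label{sec:main}

Let $G$ be triangle-free and cubic, and fix a cut whose internal edges form a
matching. We construct a labeling as in Lemma~\ref{lem:labels}. The weights
play no part in the construction.

From now on, \emph{neighbor} means neighbor along a crossing edge. The two
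ends of an internal edge are called \emph{marked}, and are \emph{partners} of
each other. A marked vertex has two neighbors and an unmarked vertex has
three. Since $G$ is triangle-free, partners have no common neighbor. Two
vertices \emph{clash} if one is a neighbor of a marked vertex and the other is
a neighbor of its partner. Clashing vertices are distinct and lie on the same
side.

Let $W$ be the set of vertices that have a marked neighbor, and let $H$ be the
graph on $W$ formed by the crossing edges. \emph{Degrees are taken in $H$.}
We aim to give two labels to each vertex of $W$, so that neighbors share a
label and clashing vertices do not. Each marked vertex will then collect the
four labels of its neighbors.

\subsection{The Labeling}

Let $a$ be a vertex of degree three. It is unmarked, and it has neighbors
$x,b,c\in W$ with $x$ marked. Since $x\in W$, the other neighbor $x'$ of $x$
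is marked; let $y$ be the partner of $x'$. Then $x$ clashes exactly with the
two neighbors of $y$. We choose two neighbors of $a$, called the \emph{pair at
$a$}, by the first of the following rules that applies. In the last two, $b$
and $c$ are the neighbors of $y$.
\begin{enumerate}
\item If one of $b,c$ does not clash with $x$, pair it with $x$.
\item If $b$ and $c$ do not clash, pair them.
\item Otherwise call $a$ \emph{exceptional}. Here $b$ and $c$ are neighbors of
two partners $b'$ and $c'$, respectively (Figure~\ref{fig}). The neighbor
$r\ne x$ of $x'$ is not a neighbor of both, so we may name $b,c$ so that $r$
is not a neighbor of $c'$. Pair $x$ with $c$.
\end{enumerate}
If $b$ and $c$ are both unmarked in rule~2, then $y\notin W$. Hence
\begin{equation}\label{eq:pair}
\text{every pair contains a marked vertex or two vertices of degree at most two.}
\end{equation}

At each vertex of degree three, link the two edges that lead to its pair. This
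splits the edges of $H$ into trails. No pair consists of two vertices of
degree three, by~\eqref{eq:pair}, so these trails are paths with at most three
edges. We use the paths as labels. A vertex $v\in W$ lies on at most two of
them. Let $t(v)$ be the set of paths containing $v$, padded to size two with
\emph{fresh} labels that are given to no other vertex. As the paths are short,
\begin{equation}\label{eq:share}
\text{if $u\ne v$ lie on the same side and $t(u)\cap t(v)\ne\emptyset$, then
$\{u,v\}$ is a pair.}
\end{equation}
Writing $+$ for the sum of multisets, define
\[
f(v)=
\begin{cases}
t(u_1)+t(u_2)&\text{if $v$ is marked and has neighbors $u_1,u_2$,}\\
t(v)&\text{if $v$ is unmarked and $v\in W$,}\\
\emptyset&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:almost}
Every crossing edge $uv$ has $d(u,v)\le2$. Every internal edge $uv$ has
$d(u,v)=8$, apart from the edges $x'y$ belonging to exceptional vertices.
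\end{lemma}

\begin{proof}
Let $uv$ be crossing. If both ends are unmarked, then $f(u)$ and $f(v)$ have
size at most two, and either one is empty or both contain the path through
$uv$. If only $u$ is marked, then $f(u)$ is $f(v)$ with two labels added. If
both are marked, let $u'$ and $v'$ be their other neighbors. Then
$f(u)=t(u')+t(v)$ and $f(v)=t(u)+t(v')$ have three of their four entries in
common, namely the paths through $u'u$, $uv$ and $vv'$.

Let $uv$ be internal. Then $d(u,v)=8$ unless $f(u)$ and $f(v)$ share a label.
In that case, by~\eqref{eq:share}, a neighbor of $u$ and a neighbor of $v$
form a pair. This pair clashes, so it is the pair $\{x,c\}$ at an exceptional
vertex. The only marked neighbor of $x$ is $x'$, so $uv=x'y$.
\end{proof}

\subsection{Exceptional Vertices}

An exceptional vertex lies on both a $4$-cycle and a $5$-cycle, so the
labeling is already complete if $G$ lacks cycles of either length. In general,
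we change two values of $f$ for each exceptional vertex.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[
  mk/.style={circle,draw,fill=black,inner sep=2pt},
  um/.style={circle,draw,fill=white,inner sep=2pt},
  ot/.style={circle,draw,fill=gray!50,inner sep=2pt}]
\node[um,label=left:$a$]   (a)  at (-2.8,0)   {};
\node[mk,label=right:$y$]  (y)  at (2.8,0)    {};
\node[um,label=above:$b$]  (b)  at (0,1.3)    {};
\node[um,label=below:$c$]  (c)  at (0,-1.3)   {};
\node[mk,label=left:$b'$]  (b1) at (0,0.45)   {};
\node[mk,label=left:$c'$]  (c1) at (0,-0.45)  {};
\node[ot,label=right:$s$]  (s)  at (1,-0.1)   {};
\node[mk,label=above:$x$]  (x)  at (-1.6,2.1) {};
\node[mk,label=above:$x'$] (x1) at (1.6,2.1)  {};
\node[ot,label=above:$r$]  (r)  at (3.2,2.1)  {};
\draw (a)--(b)--(y)--(c) (b)--(b1) (c)--(c1)--(s) (x)--(x1)--(r);
\draw[ultra thick] (x)--(a)--(c);
\draw[dashed] (x1)--(y) (b1)--(c1);
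\end{tikzpicture}
\caption{An exceptional vertex $a$. Black vertices are marked, white ones are
unmarked, and gray ones may be either. Dashed edges are internal. The bold
path is $P$.}
\label{fig}
\end{figure}

\begin{lemma}\label{lem:repair}
The labeling $f$ can be modified so that $d(u,v)\le2$ on all crossing edges
and $d(u,v)=8$ on all internal edges.
\end{lemma}

\begin{proof}
Let $a$ be exceptional, and let $s\ne c$ be the other neighbor of $c'$. Since
$b$ and $c$ are neighbors of $y$, neither is a neighbor of $x'$, so the
internal edges $b'c'$ and $x'y$ are different. Thus $b$ has the three
neighbors $a,y,b'$, and $c$ has the three neighbors $a,y,c'$. So $b$ and $c$
are unmarked, $y\notin W$, and $b$ and $c$ have degree at most two. It follows
that $P=xac$ and $ab$ are among our paths, and
\[
t(x)=\{P,xx'\},\qquad t(a)=\{P,ab\},\qquad
t(b)=\{ab,\beta\},\qquad t(c)=\{P,\gamma\}.
\]
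Here $\beta$ is fresh or is the one-edge path $bb'$, and $\gamma$ is fresh or
is the one-edge path $cc'$. As $x,r\notin\{b,c\}$, none of $ab,\beta,\gamma$
occurs in $f(x')=t(x)+t(r)$.

We claim that some $\delta\in t(s)$ also does not occur in $f(x')$. Since
$s\notin\{x,c\}$, the set $t(s)$ misses $t(x)$, so it is enough to show
$t(s)\ne t(r)$. We have $s\ne r$ by rule~3. If $t(s)=t(r)$, then $\{r,s\}$ is
the pair at two different unmarked vertices. Together with $x'$ and $c'$,
respectively, these give $r$ and $s$ three neighbors each. So both are
unmarked and $r$ has degree three, contrary to~\eqref{eq:pair}.

Now redefine
\[
f(c)=\{P,ab,\gamma,\delta\},\qquad f(y)=\{ab,\beta,\gamma,\delta\}.
\]
Then $f(c)$ contains $f(a)=t(a)$, and $f(y)$ contains $f(b)=t(b)$. Also $f(c)$
shares three of its four entries with $f(y)$, and three with
$f(c')=t(c)+t(s)$. Hence $d\le2$ on $ca$, $yb$, $cy$ and $cc'$. Finally,
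$f(y)$ is disjoint from $f(x')$, so $d(x',y)=8$. This accounts for every edge
at $c$ or $y$.

These changes can be made for all exceptional vertices at once. Indeed,
another exceptional vertex $\tilde a$ changes the values at $\tilde c$ and
$\tilde y$, and neither is among the vertices $a,b,c,c',x',y$ used above. The
vertices $\tilde b,\tilde c$ are unmarked and have $\tilde a$ as their only
unmarked neighbor, so they differ from $a,b,c$. The vertex $\tilde y$ is
marked and its neighbors are $\tilde b,\tilde c$, so it is not a neighbor of
$c$ or $x$. It therefore differs from $c',y,x'$.
\end{proof}

\MainBound*

\begin{proof}
We may assume that $G$ is cubic and, by Lemma~\ref{lem:matching}, that the
internal edges of some maximum cut form a matching. Apply
Lemma~\ref{lem:labels} to the labeling given by Lemma~\ref{lem:repair}.
\end{proof}

\section{Conclusion}

By the minimax theorem, Theorem~\ref{thm:main} says that every triangle-free
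subcubic graph has a random cut in which each edge crosses with probability at
least $\frac45$. Two statements that Gutin and Yeo~\cite{GY} derived from
their conjecture now hold unconditionally for these graphs. First, there is a
set of edges meeting every $5$-cycle exactly once. Second,
$\mc(G,w)\ge\frac12w(G)+\frac38w(T)$ for every spanning tree $T$.

Hausmann~\cite{H} asked whether weights can change the worst ratio
$\mc(G,w)/w(G)$ over subcubic graphs of odd girth at least $g$.
Theorem~\ref{thm:main} shows that they cannot when $g=5$. We do not settle the
remaining cases.

\begin{question}[Hausmann~\cite{H}]
Do the weighted and unweighted worst-case ratios agree for every odd $g\ge7$?
\end{question}

Our argument also leaves open \v S\'amal's conjecture, stated in~\cite{DS},
that every triangle-free cubic graph has five cuts such that each edge crosses
at least four of them. Theorem~\ref{thm:main} is its fractional relaxation.

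\section{Use of AI}

The proof and the text were produced by an AI system. No step relies on a
computer calculation.

\end{document}
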